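# A short proof of Arthur's multiplicity formula for even orthogonal and unitary groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Zou proved Arthur's multiplicity formula for the generic discrete spectrum of every even orthogonal or unitary group. We give a much shorter proof. After a twist by a character, every representation in question has nonzero local theta lifts to the quasi-split group of almost equal rank, and the formula can be read off from that group. We also prove Chen and Zou's square-integrability conjecture. This removes the rank restriction from their formula for non-generic parameters.

## 1. Statements

Let $F$ be a number field with adele ring $\mathbb A$. Let $G=G(V)$ be the isometry group of a nondegenerate space $V$ of dimension $N\ge1$ over $E$, in one of two cases.

- **Case O:** $E=F$, $N$ is even, and $V$ is quadratic with discriminant character $\chi_V$.
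- **Case U:** $E/F$ is quadratic and $V$ is Hermitian.

We exclude the split quadratic plane, which has no discrete spectrum and no elliptic parameters. Write $\mathcal A(G)$ for the space of automorphic forms. For an irreducible admissible representation $\pi$ of $G(\mathbb A)$, let $m(\pi)$ be its multiplicity in $L^2_{\rm disc}(G)$.

An *elliptic parameter* is a multiplicity-free formal sum $\psi=\sum_i\phi_i[d_i]$ of total dimension $N$. Here $\phi_i[d_i]=\phi_i\boxtimes S_{d_i}$, and $\phi_i$ is a unitary cuspidal representation of $\mathrm{GL}_{n_i}(\mathbb A_E)$ equal to its conjugate dual $\phi_i^*$. In Case O each summand is orthogonal and $\det\psi=\chi_V$. In Case U each summand has sign $(-1)^{N-1}$. The parameter is *generic* if all $d_i=1$. Let $\mathcal S_\psi$ be the free $\mathbb Z/2$-module on the summands.

The *support* of $\psi$ is the multiset of the representations $\phi_i|\cdot|^j$, for $j=\frac{1-d_i}2,\frac{3-d_i}2,\dots,\frac{d_i-1}2$. We say that $\pi$ has *class* $\psi$ if, at almost every place, its Satake parameter is the sum of those of the support. Let $L^2_\psi(G)$ be the part of $L^2_{\rm disc}(G)$ of class $\psi$.

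Fix a quasi-split pure inner form $G(V^+)$ and a Whittaker datum. The local Langlands correspondence attaches to $\pi_v$ a parameter $\phi_{\pi_v}$ and a character $\eta_{\pi_v}$ of its component group, which we call the *label*. If $\pi$ has generic class $\phi$, put $m_A(\pi)=1$ when
$$\phi_{\pi_v}=\phi_v\ \text{ for all } v,\qquad \prod_v\eta_{\pi_v}(x_v)=1\ \text{ for all } x\in\mathcal S_\phi ,$$
and put $m_A(\pi)=0$ otherwise.

**Theorem 1.** $L^2_{\rm disc}(G)=\bigoplus_\psi L^2_\psi(G)$, summed over elliptic parameters.

**Theorem 2 (main theorem).** If $\phi$ is generic elliptic, then $m(\pi)=m_A(\pi)$ for every $\pi$ of class $\phi$.

### Previous work

For quasi-split groups these theorems are due to Arthur [Ar] and Mok [Mok], and to Atobe–Gan [AG] for the full orthogonal group. The ingredients left open in [Ar, Mok] are treated in [AGIKMS, HD]. Using the trace formula, Kaletha–Mínguez–Shin–White [KMSW] treated generic parameters of unitary groups, and Taïbi [T] treated certain inner forms under archimedean hypotheses.

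In full generality the theorems are due to Chen and Zou [CZ, Theorems 2.1 and 2.6], and we know of no other proof. Following Gan–Ichino [GI2], they lift $\pi$ to a very large quasi-split group, where its parameter becomes non-generic. They must then match local Arthur packets of that group, with their labels, to $L$-packets of $G$. This comparison is the bulk of their proof. It requires irreducibility theorems, globalization of local parameters, and separate arguments in four cases.

### What is new

We lift instead to a quasi-split group $H$ of almost equal rank, where the parameter stays generic. The obstacle is that local lifts to $H$ can vanish. Our observation, proved in §5, is that **a twist by a character always removes this obstacle**. The proof of Theorem 2 therefore needs no comparison of local Arthur packets, no globalization, no induction on $N$, and no classification of low-rank representations. The comparison theorem of [CZ, §6] and Appendices B–E of [CZ] are bypassed.

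Two supporting ideas are borrowed. Lemma 4 is an argument of Gan–Ichino [GI2, Proposition 4.1]. The transfer of multiplicities in §4 follows Gan [G1, Proposition 2.6]; it is used, together with determinant twists, for specially constructed parameters in [CZ, §6.6]. We prove both.

In §6, which is not needed for Theorem 2, we prove the following new result.

**Theorem 3.** Let $G$ have any rank, and let $\psi$ be any elliptic parameter.

(a) Every irreducible submodule of $\mathcal A(G)$ of class $\psi$ is square-integrable.

(b) $L^2_\psi(G)$ is the direct sum of those members of the theta packet $\Pi^\theta_\psi$ whose labels multiply to Arthur's character $\epsilon_\psi$.

The packets are those of [CZ] and are recalled in §6. Part (a) is [CZ, Conjecture 7.1]; see also [G2, §8]. Chen and Zou proved both parts when $V$ has Witt index at most one, or when $n_i$ exceeds the Witt index whenever $d_i>1$.

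## 2. Quoted results

In Case O put $\chi_W=1$. In Case U let $\chi_V,\chi_W$ be Hecke characters of $E$ restricting to $\omega_{E/F}^N$ and $\omega_{E/F}^{N+1}$ on $\mathbb A^\times$.

For odd $l$, let $H_l$ be the symplectic group in $N+l-1$ variables in Case O, and the quasi-split unitary group in $N+l$ variables in Case U. These groups form one Witt tower. We normalize its spaces, the additive character and the Whittaker data as in [CZ, §3.5]. These choices do not involve $\chi_W$.

Let $\theta_l$ be the local theta lift from $G$ to $H_l$ with splitting characters $\chi_V,\chi_W$. For a parameter $\psi$ and $l>0$, put
$$\theta_l(\psi)=\psi\chi_W^{-1}\chi_V+\chi_V[l].$$
Write $H=H_1$ and $\theta=\theta_1$. The *exponent* of a local character $\mu$ is the real number $e(\mu)$ with $|\mu|=|\cdot|^{e(\mu)}$. In any component group, $z$ denotes the sum of the basis elements, counted with multiplicity.

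**(A) Quasi-split groups** [Ar, Theorem 1.5.2; Mok, Theorem 2.5.2]. Theorem 1 holds for $H_l$. The space $L^2_\psi(H_l)$ is the sum of the members of the global Arthur packet whose labels multiply to $\epsilon_\psi$. All these characters are trivial on $z$. For generic parameters this says $m=m_A$, since $\epsilon_\psi=1$ and the relevant standard modules are irreducible [SV; M2, §5.1]. Theorem 2 also holds for the quasi-split group $\mathrm O(V^+)$ with Arthur's labels [AG].

**(B) General linear groups** [JS]. Let $\tau$ be unitary cuspidal. Its Satake exponents lie in $(-\frac12,\frac12)$. The function $L^S(s,\tau)$ is finite and nonzero at $s=1$, unless $\tau$ is the trivial character, when it has a pole. A finite multiset of cuspidal representations is determined by the sum of their Satake parameters at almost all places. In particular, the class of a representation is unique.

**(C) The local Langlands correspondence** [Ar, Mok, AG, CZ1, CZ2]. The map $\pi\mapsto(\phi_\pi,\eta_\pi)$ is a bijection from the irreducible representations of all pure inner forms to the pairs consisting of a parameter and a label. For symplectic groups, only labels trivial on $z$ are allowed. Call $G(V_v^+)$ and $H_v$ the *base forms*.

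1. Unramified representations have trivial label when all data are unramified. The trivial label belongs to the base form. Labels belonging to the base form are trivial on $z$, and the converse holds at finite places.
2. In Case O, $\pi\otimes\det$ has parameter $\phi_\pi$ and label $\eta_\pi\kappa$. Here $\kappa$ takes the value $(-1)^{\dim\rho}$ on the basis element of a constituent $\rho$.
3. Let $E_v/F_v=\mathbb C/\mathbb R$. List the constituents that contribute to the component group, with multiplicity, as $x\mapsto(x/\bar x)^{a_i}$ with $a_1\ge\dots\ge a_k$. If a label takes the values $\varepsilon_1,\dots,\varepsilon_k$ on them, it belongs to the signature with $p-q=\pm\sum_i(-1)^{i-1}\varepsilon_i$. The sign is fixed by the normalization [At2, §2]. So the label belongs to the base form exactly when this alternating sum is $0$ or $1$.

**(D) Local theta lifts.** We use Howe duality [Ho, GT] and the following facts.

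1. For unramified data, nonzero lifts of unramified representations are unramified. If $\sigma=\theta_l(\pi)$, the Satake parameters satisfy [Ku]
$$\phi_\sigma\chi_V^{-1}=\phi_\pi\chi_W^{-1}+1[l]\quad(l>0),\qquad \phi_\pi\chi_W^{-1}=\phi_\sigma\chi_V^{-1}+1[-l]\quad(l<0).$$
In such identities $\mu[d]$ stands for the sum of its support.
2. *(Prasad's conjecture, now a theorem.)* Let $v$ be any place and $\pi$ any irreducible representation of $G_v$. If $\sigma=\theta(\pi)\neq0$, then
$$\phi_\sigma=\theta(\phi_\pi),\qquad \eta_\pi=\eta_\sigma|_{\mathcal S_{\phi_\pi}}.$$
Every irreducible representation of $H_v$ with a parameter of the form $\theta(\phi)$ is a lift from some pure inner form of $G_v$. See [GI1, Theorem 4.4 and §4.6; AG, Theorem 4.5; CZ1] for finite places, [P1, P2, AB] and the dictionary in [At2, X] for infinite places, and [Mi, M1, AB] for split places.
3. *(Conservation relations [SZ].)* In Case O, at least one of $\pi$ and $\pi\otimes\det$ has a nonzero lift to $H_v$. For $l>0$, a representation of $H_{l,v}$ is a lift from at most one pure inner form of $G_v$.

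Two comments show that these inputs do not presuppose Theorem 2.

At real places in Case O, the labels in Theorem 2 are *defined* in [CZ, Appendix A]: by the formula in (D2) if $\theta(\pi)\ne0$, and by the formula in (C2) if $\theta(\pi)=0$. At real places we use the label formula in (C2) only in the latter situation.

At finite places in Case U, the proof of the label identity in [GI1] is partly global. The local part, [GI1, §§7–8], proves it on constituents of multiplicity at least two, using the local intertwining relation, which is supplied by [CZ2]. This suffices, by a device of Atobe [At1, §7]: parabolic induction raises the multiplicity of a given constituent by two and leaves the labels unchanged.

**(E) Global theta lifts.**

1. If the global lifts of an irreducible cuspidal representation to all smaller members of a Witt tower vanish, then its global lift is cuspidal. If this lift is nonzero, it is isomorphic to the tensor product of the local lifts [R, KR].
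2. Consider an irreducible cuspidal $\pi$ on $G$, or $\sigma$ on $H$. Suppose that all its local lifts to the other group are nonzero, and that its global lifts to the smaller members of that group's tower vanish.
   - If $L^S(s,\pi\times\chi_W^{-1})$ is nonzero at $s=1$, the global lift of $\pi$ to $H$ is nonzero [GQT, Theorems 1.2(ii) and 1.3]. This is their case $m=d(n)+1$, which needs no archimedean hypothesis.
   - If $L^S(s,\sigma\times\chi_V^{-1})$ has a pole at $s=1$, the global lift of $\sigma$ to $G$ is nonzero [Y, Theorem 10.1].

   The references use complete $L$-functions. Local factors have no zeros, so our hypotheses imply theirs.
3. Let $l\ge N+3$. Then all local lifts $\theta_l(\pi_v)$ are nonzero, and for unitary $\pi$ [L2, Theorem A]
$$m(\pi)\le m(\theta_l\pi)\le\dim\operatorname{Hom}(\pi,\mathcal A(G)),\qquad \theta_l\pi:=\otimes_v\theta_l(\pi_v).$$
Before §6 we use only the first inequality.

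## 3. Weak transfer and cuspidality

**Proof of Theorem 1.** Let $\pi$ be discrete, and fix an odd $l\ge N+3$. By (E3) and (A), $\theta_l\pi$ has a class $\psi'$, of dimension $N+l$. By (D1), its Satake parameter at almost every $v$ is
$$\phi_{\pi_v}\chi_{W,v}^{-1}\chi_{V,v}+\chi_{V,v}[l].$$
Since $\pi_v$ is unitary, its exponents are bounded by those of the trivial representation, hence by $(N-1)/2$. So $\chi_{V,v}|\cdot|^{(l-1)/2}$ is the only term with exponent at least $(l-1)/2$.

By (B), this term comes from a summand $\tau[d]$ of $\psi'$ with $d\ge l$. Since $N+l<2l$, this summand is unique and $\tau$ is a character. Comparing top terms gives $d=l$ and $\tau_v=\chi_{V,v}$ for almost all $v$. Thus $\psi'=\theta_l(\psi)$ for a multiplicity-free sum $\psi$. The sign and determinant conditions on $\psi'$ give those on $\psi$, and $\pi$ has class $\psi$. ∎

By a *parabolic subgroup* we mean the stabilizer $P$ of a standard isotropic flag. Its Levi factor is $M=\mathrm{GL}_{k_1}\times\dots\times\mathrm{GL}_{k_t}\times G(V_0)$. For an irreducible $\pi\subset\mathcal A(G)$, let $\pi_P\subset\mathcal A(M)$ be the space of normalized constant terms.

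Let $\tau_1\boxtimes\dots\boxtimes\tau_t\boxtimes\pi_0$ be an irreducible constituent of $\pi_P$. At each finite place it is a subquotient of the Jacquet module of $\pi_v$. Hence for almost all $v$,
$$\phi_{\pi_v}=\sum_j(\phi_{\tau_{j,v}}+\phi_{\tau_{j,v}}^*)+\phi_{\pi_{0,v}}.\tag{1}$$

**Lemma 4.** Let $\pi\subset\mathcal A(G)$ be irreducible of class $\psi$. If the constituent above is cuspidal, then the multiset $\{\tau_1,\tau_1^*,\dots,\tau_t,\tau_t^*\}$ is contained in the support of $\psi$. If $\psi$ is generic, then $\pi$ is cuspidal. The same holds for $H$.

*Proof.* The representation $\pi_0$ has a class, by Theorem 1 or (A). So the first claim follows from (1) and (B).

Suppose that $\pi$ is not cuspidal, and choose $P$ minimal with $\pi_P\neq0$. Then $t\ge1$ and $\pi_P$ is cuspidal. (By minimality, $V_0$ is not the split quadratic plane.) If $\psi$ were generic, the first claim would give $\tau_1=\phi_i=\tau_1^*$ for some $i$, and $\phi_i$ would occur twice in $\psi$. This contradicts ellipticity. ∎

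## 4. The multiplicity formula when the local lifts are nonzero

**Proposition 5.** Let $\pi$ have generic class $\phi$. Suppose that $\chi_W$ is not a summand of $\phi$, and that $\theta(\pi_v)\ne0$ for all $v$. Then $m(\pi)=m_A(\pi)$.

*Proof.* Put $\sigma=\otimes_v\theta(\pi_v)$. Its class is $\theta(\phi)$, which is generic and elliptic because $\chi_W\not\subset\phi$. We show that
$$m(\pi)=m(\sigma)=m_A(\sigma)=m_A(\pi).$$
The middle equality is (A).

For the last equality use (D2). It shows that $\sigma_v$ has parameter $\theta(\phi_v)$ exactly when $\pi_v$ has parameter $\phi_v$. Suppose this holds for all $v$. Then $\prod_v\eta_{\sigma_v}$ restricts to $\prod_v\eta_{\pi_v}$ on $\mathcal S_\phi$, and it is trivial on $z$. Since $\mathcal S_\phi$ and $z$ generate $\mathcal S_{\theta(\phi)}$, one product is trivial exactly when the other is.

For the first equality put
$$X=\operatorname{Hom}(\pi,\mathcal A_{\rm cusp}(G)),\qquad Y=\operatorname{Hom}(\sigma,\mathcal A_{\rm cusp}(H)).$$
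By Lemma 4, $\dim X=m(\pi)$ and $\dim Y=m(\sigma)$.

*Lifting up.* Let $0\ne i\in X$. Suppose that the first nonzero global lift of $i(\pi)$ is on $H_l$ with $l<0$. This lift is cuspidal, so it has a class. By (D1) and (B), the support of $\phi$ contains that of $\chi_W[-l]$. As $l$ is odd, it contains $\chi_W$, which is excluded. So the lifts below $H$ vanish. Also $L^S(1,\phi\chi_W^{-1})$ is finite and nonzero by (B). By (E1) and (E2), the lift of $i(\pi)$ to $H$ is a nonzero cuspidal copy of $\sigma$.

*Lifting down.* Let $0\ne j\in Y$. If $j(\sigma)$ had a nonzero lift to a smaller member of the tower of $V$, then by (D1) almost every $\sigma_v$ would have an exponent at least $1$. This contradicts (B). Moreover
$$L^S(s,\sigma\times\chi_V^{-1})=L^S(s,\phi\chi_W^{-1})\,\zeta_E^S(s)$$
has a pole at $s=1$. By (E1) and (E2), the lift of $j(\sigma)$ to $G$ is a nonzero cuspidal copy of $\pi$.

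*Counting.* Let $\omega$ be the Weil representation, and let $\Theta_f$ be the theta kernel of $f\in\omega$. For $i\in X$ and $j\in Y$, the integral
$$B_{i,j}(f,x,y)=\int_{[G\times H]}\Theta_f(g,h)\,\overline{i(x)(g)}\;\overline{j(y)(h)}\,dg\,dh$$
is an invariant linear form on $\omega\otimes\bar\pi\otimes\bar\sigma$. By Howe duality, the space of such forms has dimension at most one. So $(i,j)\mapsto B_{i,j}$ is a scalar pairing of $\bar X$ with $\bar Y$. The two preceding paragraphs show that it is nondegenerate on both sides. Hence $\dim X=\dim Y$. ∎

## 5. Making the local lifts nonzero

**Lemma 6.** Let $\pi$ be an irreducible representation of $G_v$. Then $\theta(\pi)\ne0$ in each of the following situations.

(a) The label $\eta_\pi$ is trivial.

(b) The place $v$ is finite and $\chi_{W,v}\not\subset\phi_\pi$.

(c) $E_v/F_v=\mathbb C/\mathbb R$, and $\chi_{W,v}$ is suitably chosen in terms of $\pi$.

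*Proof.* It suffices to extend $\eta_\pi$ to a label for $\theta(\phi_\pi)$ that belongs to $H_v$. Indeed, by (D2) the corresponding representation of $H_v$ is the lift of a representation with the same parameter and label as $\pi$, hence of $\pi$.

In (a), take the trivial extension. In (b), we have $\mathcal S_{\theta(\phi_\pi)}=\mathcal S_{\phi_\pi}\times\langle z\rangle$, and we take the extension that is trivial on $z$. Both belong to $H_v$ by (C1).

For (c), use the notation of (C3) for $\pi$. Put $b_i=(-1)^{i-1}\varepsilon_i$ and $D=\sum_i b_i$. We may take $\chi_{W,v}(x)=(x/\bar x)^a$ for any $a\in\frac{N-1}2+\mathbb Z$, a set containing every $a_i$. The list for $\theta(\phi_\pi)$ is obtained by inserting $a$ into $a_1\ge\dots\ge a_k$ and shifting all entries by a constant. We need the new alternating sum to be $0$ or $1$.

If $D=0$, take $a$ larger than every $a_i$ and give it the sign $+1$. The new sum is $1-D=1$.

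If $D\neq0$, consider $a=a_j$. This repeats the $j$-th entry and its sign, so the new sum is
$$T_j=\sum_{i<j}b_i-\sum_{i>j}b_i .$$
Of the integers $T_1=-D+b_1$ and $T_k=D-b_k$, one is $\le0$ and the other is $\ge0$. Consecutive $T_j$ differ by at most $2$, so the sequence cannot jump over $\{0,1\}$. Some $T_j$ is therefore $0$ or $1$. ∎

Now let $\pi$ have generic class $\phi$. We reduce Theorem 2 to Proposition 5.

**Proof of Theorem 2 in Case U.** Neither $m(\pi)$ nor $m_A(\pi)$ depends on $\chi_W$, so we are free to choose it. This amounts to twisting $\pi$ by a character.

Let $S$ be a finite set of nonsplit places that contains every $v$ with $\eta_{\pi_v}\neq1$, and also a finite place $w$ with $\phi_{\pi_w}=\phi_w$. The admissible choices of $\chi_{W,v}$ form a torsor under the characters of the norm-one group $E^1_v$, so there are infinitely many. For each $v\in S$ choose one as in Lemma 6(b) or (c).

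The admissible global choices form a torsor under the characters of $E^1\backslash\mathbb A_E^1$, where $\mathbb A_E^1$ is the kernel of the norm to $\mathbb A^\times$. The compact group $\prod_{v\in S}E_v^1$ embeds in this quotient, so each of its characters extends. Hence some $\chi_W$ has the chosen components on $S$.

The choice at $w$ gives $\chi_W\not\subset\phi$. All local lifts are nonzero: on $S$ by construction, and outside $S$ by Lemma 6(a). So Proposition 5 applies. ∎

**Proof of Theorem 2 in Case O.** We twist $\pi$ by two automorphic characters. Such twists preserve $m$, and we check that they preserve $m_A$.

*First twist: the spinor norm.* Let $\pi^+$ be the representation of $G(V^+)(\mathbb A)$ with parameter $\phi_v$ and trivial label at every place, in Arthur's labelling. It is discrete automorphic by (A). Choose a finite set $S$, containing the infinite places, outside which $\phi_v$ is unramified and $(V_v,\pi_v)\cong(V_v^+,\pi_v^+)$. Fix $w\notin S$.

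By weak approximation, some $a\in F^\times$ is a square at every $v\in S$ and a uniformizer at $w$. Its quadratic character $\chi$ is trivial on $S$ and ramified at $w$. Let $\xi$ be the composite of $\chi$ with the spinor norm, on either $G$ or $G(V^+)$. On a Levi factor $\mathrm{GL}_k$ the spinor norm is the determinant modulo squares. So twisting by $\xi$ changes the class $\phi$ to $\phi\chi$.

Since $\pi^+\otimes\xi$ is discrete automorphic, (A) gives $m_A(\pi^+\otimes\xi)=1$. Its labels on $S$ are still trivial, and outside $S$ it agrees with $\pi\otimes\xi$. Therefore:

- $\pi_v\otimes\xi_v$ has parameter $\phi_v\chi_v$ for every $v\notin S$;
- the product of the labels of $\pi_v\otimes\xi_v$ over $v\notin S$ is trivial on $\mathcal S_{\phi\chi}=\mathcal S_\phi$.

Thus $m_A(\pi\otimes\xi)$, like $m_A(\pi)$, is decided by the places in $S$. Nothing has changed at those places, so the two numbers are equal.

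Replace $(\pi,\phi)$ by $(\pi\otimes\xi,\phi\chi)$. Now $\phi_{\pi_w}=\phi_w$ is a sum of ramified characters. In particular $1\not\subset\phi$. By Lemma 6(b), both $\pi_w$ and $\pi_w\otimes\det$ have nonzero lifts.

*Second twist: the determinant.* The set $T_0=\{v:\theta(\pi_v)=0\}$ is finite by Lemma 6(a), and it does not contain $w$. Let $T$ be whichever of $T_0$ and $T_0\cup\{w\}$ has even size. Then $\det_T=\prod_{v\in T}\det_v$ is automorphic. By (D3) and the choice of $w$, all local lifts of $\pi\otimes\det_T$ are nonzero.

By (C2), this twist preserves the local parameters. If they equal $\phi_v$, it multiplies the product of the labels at the basis element of $\phi_i$ by $(-1)^{n_i|T|}=1$. So it preserves $m_A$. Proposition 5, applied to $\pi\otimes\det_T$, finishes the proof. ∎

## 6. Non-generic parameters in every rank

We use three further results.

**(F1)** A discrete representation of $\mathrm{GL}_k(\mathbb A_E)$ with unitary central character has the Satake parameters of some $\tau[d]$ with $\tau$ unitary cuspidal. Its cuspidal constant term is $\tau|\cdot|^{(1-d)/2}\boxtimes\dots\boxtimes\tau|\cdot|^{(d-1)/2}$ [MW1].

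**(F2)** Let $\pi_0$ be an unramified representation of a split $p$-adic group $\mathrm O_{2n}$. Suppose its Satake parameter is a sum of distinct terms $\mu[d]$ with $\mu^2=1$ and $d$ odd. Then every character $(\mu_1,\dots,\mu_n)$ in its normalized Jacquet module for the Borel subgroup satisfies $e(\mu_1)+\dots+e(\mu_k)<0$ for all $k$. These are Muić's strongly negative representations [Mu].

**(F3)** *Langlands' criterion* [MW2, I.4.11]. The central subgroup $\mathbb R_{>0}^t$ of $M(\mathbb A)$ has finitely many eigencharacters on $\pi_P$. Write their absolute values as $\prod_j|\det_j|^{s_j}$, and call $(s_1,\dots,s_t)$ an *exponent along* $P$. When $t=1$, call $s_1$ a *$k_1$-slope* of $\pi$. If all slopes are negative, then $\pi$ is square-integrable. Likewise, forms on $\mathrm{GL}_k$ with central exponent $s$ are essentially square-integrable if $s_1<s$ for every exponent $(s_1,s_2)$ along every maximal parabolic.

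In Case O the criterion applies as stated, because the two classes of Siegel parabolics of a split $\mathrm{SO}(V)$ are conjugate in $G(F)$. By transitivity of constant terms, each initial mean $(k_1s_1+\dots+k_js_j)/(k_1+\dots+k_j)$ of an exponent is a slope.

**Proof of Theorem 3(a).** Let $\pi\subset\mathcal A(G)$ be irreducible of class $\psi$. We may assume it is not cuspidal. Let $s$ be its largest slope, and let $k$ be the least integer for which $s$ is a $k$-slope. We must show that $s<0$. Such extremal choices are modelled on the Langlands classification and Franke's filtration [Fr].

*Step 1: $s<\frac12$.* Choose a finite place $v$ at which $G$ splits, all data are unramified, and $\pi_v$ has the Satake parameter of $\psi$. By (B), $\psi_v$ is a sum of terms $\mu[d]$ with $|e(\mu)|<\frac12$.

In Case U, $\pi_v$ is a subquotient of the representation of $\mathrm{GL}_N(F_v)$ induced from the corresponding characters $\mu\circ\det_d$.

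In Case O, remove pairs $\mu[d]+\mu^{-1}[d]$ from $\psi_v$ for as long as possible. Terms with even $d$ come from symplectic $\phi_i$, so they pair off completely. What remains is the parameter of a representation $\pi_0$ as in (F2). Then $\pi_v$ is a subquotient of the representation induced from $\pi_0$ and one character $\mu\circ\det_d$ for each pair.

Consider a character in the Jacquet module of $\pi_v$ for the Borel subgroup. By the geometric lemma, its sequence of exponents is a shuffle of initial pieces of sequences
$$\Big(e-\tfrac{d-1}2,\ \dots,\ e+\tfrac{d-1}2\Big),\qquad |e|<\tfrac12,$$
together with a sequence for $\pi_0$ in Case O. Every initial mean of each of these sequences is less than $\frac12$. The same is therefore true of the shuffle.

Now the constituents of $\pi_P$ occur locally in Jacquet modules of $\pi_v$. So the $k$-slope $s$ is the mean of the first $k$ exponents of such a character. Hence $s<\frac12$.

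*Step 2: $s\le0$.* Let $\mathcal U$ be an eigenspace of the constant term that gives the $k$-slope $s$. For $j<k$, all $j$-slopes of $\pi$ are less than $s$. By (F3), $\mathcal U$ is essentially square-integrable in the $\mathrm{GL}_k$ variable.

Pass to a nonzero cuspidal constant term of $\mathcal U$. By (F1), the first factor of a constituent is $\tau|\cdot|^{s+(1-d)/2}$ for some $d$ and some unitary $\tau$. By Lemma 4 it lies in the support of $\psi$. Thus $2s\in\mathbb Z$, and Step 1 gives $s\le0$.

*Step 3: $s\neq0$.* Suppose $s=0$. Choose $P\ne G$ minimal among the parabolics along which $(0,\dots,0)$ is an exponent, and let $\mathcal U\subset\pi_P$ be a corresponding eigenspace.

Refine the flag of $P$ by one subspace, and take an exponent of $\mathcal U$ along the refinement. Its initial means vanish at the old subspaces. At the new subspace its initial mean is $\le0$ by Step 2, and nonzero by minimality of $P$. By (F3), $\mathcal U$ is square-integrable modulo the centre.

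So $\mathcal U$ contains a unitary discrete representation of $M$. By (F1), Theorem 1 and (1), $\pi$ has the Satake parameters of a sum
$$\sum_{j=1}^t\big(\tau_j[c_j]+\tau_j^*[c_j]\big)+\psi_0,\qquad t\ge1,$$
with unitary cuspidal $\tau_j$ and elliptic $\psi_0$. Such a sum is determined by its support, so by (B) it equals $\psi$. Then $\tau_1=\tau_1^*$, and $\tau_1[c_1]$ occurs twice in $\psi$. This contradicts ellipticity. Hence $s<0$, and (F3) applies. ∎

We now define the packets. Fix an odd $l\ge N+3$. The multiset $\Pi^\theta_{\psi_v}$ consists of the nonzero lifts to $G_v$ of the members of the Arthur packet of $H_{l,v}$ with parameter $\theta_l(\psi_v)$. Their labels are obtained by restriction to $\mathcal S_{\psi_v}$. The packet $\Pi^\theta_\psi$ is the restricted tensor product of these multisets.

**Proof of Theorem 3(b).** Given (a), we follow the method of [GI2] and [CZ, §5]. Let $\pi$ have class $\psi$, and put $\sigma=\theta_l\pi$.

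We first show that $m(\pi)=m(\sigma)$. For unitary $\pi$ this follows from (a) and (E3). It remains to see that $m(\sigma)>0$ forces $\pi$ to be unitary.

Being a lift from $G$, such a $\sigma$ has rank $N'\le N$ in Howe's sense. By [L1; L2, Proposition 5.7], a discrete representation of rank $N'$ is the lift of a unitary representation $\pi'$ of some $G(V')(\mathbb A)$ with $\dim V'=N'$, for a suitable splitting character $\chi_{V'}$. By (D1), the Satake parameters of $\sigma$ then contain $\chi_{V'}[l+N-N']$. Their only term of exponent at least $(l-1)/2$ is $\chi_V|\cdot|^{(l-1)/2}$. So $N'=N$ and $\chi_{V'}=\chi_V$. Now (D3) gives $V'_v\cong V_v$ for all $v$, and Howe duality gives $\pi\cong\pi'$, which is unitary.

The map $\mathcal S_\psi\to\mathcal S_{\theta_l(\psi)}/\langle z\rangle$ is an isomorphism. By (A) and the definition of $\Pi_\psi^\theta$, it remains to check that $\epsilon_{\theta_l(\psi)}$ restricts to $\epsilon_\psi$.

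By definition, $\epsilon_\psi$ is the product of the characters $\lambda$ over those irreducible summands $\lambda\otimes\rho\otimes S_d$ of the adjoint representation for which $\rho$ is symplectic with root number $-1$. Passing from $\psi$ to $\theta_l(\psi)$ adds summands on which $\mathcal S_\psi$ acts trivially. For each $i$ it also adds
$$\operatorname{Ind}_E^F(\phi_i\chi_W^{-1})\otimes(S_{d_i}\otimes S_l),$$
on which $\mathcal S_\psi$ acts by a sign. If $d_i$ is odd, the first factor is orthogonal with root number $1$ [Ar, Theorem 1.5.3; Mok, Theorem 2.5.4]. If $d_i$ is even, the second factor has an even number, $d_i$, of irreducible summands. In both cases the new contribution is trivial. ∎

## References

- [AB] J. Adams, D. Barbasch, *Reductive dual pair correspondence for complex groups*, J. Funct. Anal. 132 (1995).
- [Ar] J. Arthur, *The endoscopic classification of representations*, AMS Colloq. Publ. 61 (2013).
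- [At1] H. Atobe, *The local theta correspondence and the local Gan–Gross–Prasad conjecture for the symplectic-metaplectic case*, Math. Ann. 371 (2018).
- [At2] H. Atobe, *On the non-vanishing of theta liftings of tempered representations of U(p,q)*, Adv. Math. 363 (2020).
- [AG] H. Atobe, W. T. Gan, *On the local Langlands correspondence and Arthur conjecture for even orthogonal groups*, Represent. Theory 21 (2017).
- [AGIKMS] H. Atobe, W. T. Gan, A. Ichino, T. Kaletha, A. Mínguez, S. W. Shin, *Local intertwining relations and co-tempered A-parameters of classical groups*, arXiv:2410.13504.
- [CZ] R. Chen, J. Zou, *Arthur's multiplicity formula for even orthogonal and unitary groups*, arXiv:2103.07956.
- [CZ1] R. Chen, J. Zou, *Local Langlands correspondence for even orthogonal groups via theta lifts*, Selecta Math. 27 (2021).
- [CZ2] R. Chen, J. Zou, *Local Langlands correspondence for unitary groups via theta lifts*, Represent. Theory 25 (2021).
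- [Fr] J. Franke, *Harmonic analysis in weighted $L_2$-spaces*, Ann. Sci. ENS 31 (1998).
- [G1] W. T. Gan, *The Saito–Kurokawa space of $\mathrm{PGSp}_4$ and its transfer to inner forms*, Progr. Math. 258 (2008).
- [G2] W. T. Gan, *Explicit constructions of automorphic forms: theta correspondence and automorphic descent*, arXiv:2303.14919.
- [GI1] W. T. Gan, A. Ichino, *The Gross–Prasad conjecture and local theta correspondence*, Invent. Math. 206 (2016).
- [GI2] W. T. Gan, A. Ichino, *The Shimura–Waldspurger correspondence for $\mathrm{Mp}_{2n}$*, Ann. of Math. 188 (2018).
- [GQT] W. T. Gan, Y. Qiu, S. Takeda, *The regularized Siegel–Weil formula (the second term identity) and the Rallis inner product formula*, Invent. Math. 198 (2014).
- [GT] W. T. Gan, S. Takeda, *A proof of the Howe duality conjecture*, J. Amer. Math. Soc. 29 (2016).
- [HD] C. Halleck-Dubé, *The weighted fundamental lemma for non-split groups*, arXiv:2611.26750.
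- [Ho] R. Howe, *Transcending classical invariant theory*, J. Amer. Math. Soc. 2 (1989).
- [JS] H. Jacquet, J. Shalika, *A non-vanishing theorem for zeta functions of $\mathrm{GL}_n$*, Invent. Math. 38 (1976); *On Euler products and the classification of automorphic representations I, II*, Amer. J. Math. 103 (1981).
- [KMSW] T. Kaletha, A. Mínguez, S. W. Shin, P.-J. White, *Endoscopic classification of representations: inner forms of unitary groups*, arXiv:1409.3731.
- [Ku] S. Kudla, *On the local theta-correspondence*, Invent. Math. 83 (1986).
- [KR] S. Kudla, S. Rallis, *A regularized Siegel–Weil formula: the first term identity*, Ann. of Math. 140 (1994).
- [L1] J.-S. Li, *On the classification of irreducible low rank unitary representations of classical groups*, Compositio Math. 71 (1989).
- [L2] J.-S. Li, *Automorphic forms with degenerate Fourier coefficients*, J. Reine Angew. Math. 490 (1997).
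- [Mi] A. Mínguez, *Correspondance de Howe explicite: paires duales de type II*, Ann. Sci. ENS 41 (2008).
- [M1] C. Mœglin, *Correspondance de Howe pour les paires réductives duales: quelques calculs dans le cas archimédien*, J. Funct. Anal. 85 (1989).
- [M2] C. Mœglin, *Image des opérateurs d'entrelacements normalisés et pôles des séries d'Eisenstein*, Adv. Math. 228 (2011).
- [MW1] C. Mœglin, J.-L. Waldspurger, *Le spectre résiduel de GL(n)*, Ann. Sci. ENS 22 (1989).
- [MW2] C. Mœglin, J.-L. Waldspurger, *Spectral decomposition and Eisenstein series*, Cambridge Univ. Press (1995).
- [Mok] C. P. Mok, *Endoscopic classification of representations of quasi-split unitary groups*, Mem. Amer. Math. Soc. 235 (2015).
- [Mu] G. Muić, *On the non-unitary unramified dual for classical p-adic groups*, Trans. Amer. Math. Soc. 358 (2006).
- [P1] A. Paul, *Howe correspondence for real unitary groups II*, Proc. Amer. Math. Soc. 128 (2000).
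- [P2] A. Paul, *On the Howe correspondence for symplectic-orthogonal dual pairs*, J. Funct. Anal. 228 (2005).
- [R] S. Rallis, *On the Howe duality conjecture*, Compositio Math. 51 (1984).
- [SV] B. Speh, D. Vogan, *Reducibility of generalized principal series representations*, Acta Math. 145 (1980).
- [SZ] B. Sun, C.-B. Zhu, *Conservation relations for local theta correspondence*, J. Amer. Math. Soc. 28 (2015).
- [T] O. Taïbi, *Arthur's multiplicity formula for certain inner forms of special orthogonal and symplectic groups*, J. Eur. Math. Soc. 21 (2019).
- [X] H. Xue, *Bessel models for real unitary groups: the tempered case*, Duke Math. J. 172 (2023).
- [Y] S. Yamana, *L-functions and theta correspondences*, Invent. Math. 196 (2014).
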